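\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\core}{\mathcal{C}}
\newcommand{\hh}{\mathfrak{h}_0}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\sprod}[2]{\langle #1,#2\rangle}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{\bf A Short Proof of the Existence of Asymptotic Electromagnetic
Fields in Non-Relativistic and Pseudo-Relativistic QED}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
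We give a short proof of the theorem of Fr\"ohlich, Griesemer and Schlein
on asymptotic electromagnetic fields, for both non-relativistic and
pseudo-relativistic electrons. The hypotheses are theirs, and we recover
their results on asymptotic creation and annihilation operators, on
products of these operators, and on asymptotic Weyl operators. The speed of
the electrons is bounded by means of Cauchy's formula and a Combes--Thomas
estimate. Cook's method is then applied to Weyl operators only, and the
statements on unbounded fields are deduced from the Weyl relations.
\end{abstract}

\section{Introduction}\label{sec:intro}

This paper concerns the scattering of photons by finitely many electrons
which move in an external potential and are minimally coupled to the
quantized radiation field, with an ultraviolet cutoff. The first question
in this theory is whether the field becomes free at large times. It was
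answered by Fr\"ohlich, Griesemer and Schlein \cite{FGS}: asymptotic fields
exist on all states whose energy is too small to accelerate an electron to
the speed of light. Our purpose is to give a simpler proof of their result.

We keep the physical picture of \cite{FGS}, which goes back to Buchholz
\cite{Bu}. By Huygens' principle a photon travels along the light cone,
whereas a slower electron stays inside a smaller cone. Their interaction is
therefore integrable in time, and Cook's method \cite{Co} applies.

In \cite{FGS} this picture is implemented with propagation observables, the
Helffer--Sj\"ostrand calculus, the invariance of a weighted domain, and the
dispersive estimate for the wave equation. Products of fields require, in
addition, iterated commutator expansions, which are long in the
pseudo-relativistic case. Two parts of the argument have been revisited.
Matte \cite{Ma} found a simpler derivation of the higher order estimates
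for the field energy. Griesemer and Zenk \cite{GZ} showed, in a slightly
different setting, that the bound on the photon energies imposed in
\cite[Theorem 6]{FGS} is unnecessary. Their proof takes the propagation
estimate, the domain invariance and the higher order estimates from
\cite{FGS}. For Schr\"odinger operators, a simplified maximal velocity
bound is given in \cite{APSS}. It also rests on commutator expansions, and
the speed it provides is determined by the full kinetic energy, including
that of an electron close to a nucleus.

The proof below needs none of the tools just listed, and it quotes no
estimate from these papers. Besides the spectral theorem and elementary
Fock space calculus, we use the Heinz inequality and, to define the
pseudo-relativistic Hamiltonian, the diamagnetic inequality.

Let us describe the models and the results. The Hamiltonians are
\begin{align*}
H^{\rm nr}&=\sum_{j=1}^N\Big\{\tfrac12\big(p_j+A(x_j)\big)^2+v(x_j)\Big\}
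+I_N+H_f,\\
H^{\rm rel}&=\sqrt{(p+A(x))^2+1}+V+H_f ,
\end{align*}
where $A$ is the quantized vector potential, $H_f$ the field energy and
$I_N$ the repulsion between the electrons. Planck's constant, the electron
mass and the speed of light equal one. Put
\begin{equation}\label{eq:threshold}
\Sigma=\inf\sigma(H^{\rm nr}_{N-1})+\liminf_{|x|\to\infty}v(x),
\qquad
E_*=\begin{cases}\Sigma+\frac12,& H=H^{\rm nr},\\
\infty,& H=H^{\rm rel},\end{cases}
\end{equation}
where $H^{\rm nr}_{N-1}$ is the Hamiltonian of $N-1$ electrons and
$H^{\rm nr}_0=H_f$. We construct a closed subspace $\M$ which reduces $H$
and contains $\Ran\chi(H<E_*)$, such that
\begin{equation}\label{eq:intro}
a_+^\sharp(h_1)\cdots a_+^\sharp(h_n)\psi
=\lim_{t\to\infty}e^{iHt}a^\sharp(h_{1,t})\cdots
a^\sharp(h_{n,t})e^{-iHt}\psi
\end{equation}
for all $\psi\in\M\cap D(|H|^{n/2})$ and all $h_i$ which are square
integrable with respect to $(1+|k|^{-1})dk$. Here $a^\sharp$ is a creation
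or an annihilation operator and $h_t=e^{-i|k|t}h$. The operators
$a_+^\sharp(h)$ obey the canonical commutation relations, they change the
energy by the energy of the photon, and they generate the asymptotic Weyl
operators. If $E_*=\infty$, then $\M$ is the whole Hilbert space.

The simplification comes from three observations.

First, a bound on the speed can be read off from the resolvent. For a free
particle of speed $c$ and energy $E$, the resolvent kernel at $z=E+iy$, $y$
small, decays roughly like $e^{-|y|r/c}$ at distance $r$. Since
$|e^{-izt}|\le e^{|y|t}$, Cauchy's formula for $e^{-iHt}$ should be small
for $r>ct$. For bounded lattice operators, this combination of a contour
integral with the estimate of Combes and Thomas \cite{CT} is well known;
see \cite{DT,ShSo}. Exponential weights also give maximal velocity bounds
in the continuum when the group velocity is bounded \cite{SW,BFG}. We show
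that, below $E_*$, the estimate holds with some $c<1$. We then let the
contour cut through the spectrum at a zero of a polynomial, which serves as
the energy cutoff.

Second, we apply Cook's method to the Weyl operators, as Derezi\'nski and
G\'erard \cite{DG} do for massive bosons, and we apply it in the sense of
quadratic forms (cf.\ \cite{Si}). Weyl operators are bounded, and their
products are again Weyl operators, up to a phase. Hence states with several
photons need no further scattering argument.

Third, all estimates on $\Omega=\sqrt{(p+A)^2+1}$ follow from identities
for the local operator $\Omega^2$, by integration along $e^{-s\Omega}$.
This is the familiar description of a square root by harmonic extension
(see, e.g., \cite{CS}).

Sections \ref{sec:nr} and \ref{sec:rel} treat the two models, in each case
up to the convergence of the Weyl operators on suitable vectors. Our
propagation estimates take the place of Theorems 1 and 10 of \cite{FGS},
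which we neither use nor reprove. Section \ref{sec:fields} applies to both
models and contains the main results, Theorems \ref{thm:weyl},
\ref{thm:fields} and \ref{thm:products}. They include Theorems 4, 6, 7, 13,
14 and 15 of \cite{FGS}. The higher order estimates are proved in the
appendix.

\section{Non-Relativistic QED}\label{sec:nr}

\subsection{Hypotheses and Notation}\label{sec:notation}

Let $\F$ be the symmetric Fock space over $L^2(\R^3;\C^2)$ and let
$\HH=L^2(\R^{3N})\otimes\F$. Inner products are antilinear in the first
argument, and $\int dk$ includes the sum over polarizations where
appropriate. We write $\omega(k)=|k|$, $H_f=d\Gamma(\omega)$ and
\[
\phi(h)=\tfrac1{\sqrt2}\big(a(h)+a^*(h)\big),\qquad W(h)=e^{i\phi(h)} .
\]
The space $L^2_\omega$ consists of all $h$ with
$\|h\|_\omega^2=\int(1+\omega^{-1})|h|^2dk<\infty$. Recall that
$\|a^\sharp(h)\psi\|\le\|h\|_\omega\|(H_f+1)^{1/2}\psi\|$ and that
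\begin{align}
W(g+h)&=e^{\frac i2\Ima(g,h)}W(g)W(h),\label{eq:weyl}\\
W(g)^*\phi(h)W(g)&=\phi(h)+\Ima(g,h).\label{eq:shift}
\end{align}
The vector potential is $A(x)=\phi(G_x)$, with
\[
G_x(k,\lambda)=|k|^{-1/2}\kappa(k)\,e_\lambda(k)\,e^{-ik\cdot x},
\qquad \kappa\in C_0^\infty(\R^3),
\]
where $e_1(k),e_2(k)\in\R^3$ are orthonormal and orthogonal to $k$. With
$\Pi_j=p_j+A(x_j)$, the Hamiltonian reads
\[
H=T+U+H_f,\qquad T=\tfrac12\sum_{j=1}^N\Pi_j^2,\qquad U=V+I_N,\qquad
V=\sum_{j=1}^Nv(x_j).
\]
Our hypotheses are those of \cite{FGS}. The potentials are real and locally
square integrable. Each $I_n$ is symmetric in its arguments, $I_1=0$, and
$I_n(x_1,\dots,x_n)\ge I_{n-1}(x_2,\dots,x_n)$. Finally,
$V_-\le\eps(-\Delta)+C_\eps$ for every $\eps>0$.

Let $\core$ be the space of smooth, compactly supported functions on
$\R^{3N}$ with values in the Fr\'echet space $\bigcap_nD(H_f^n)$. Since
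$I_N\ge0$ and $p_j^2\le2\Pi_j^2+C(H_f+1)$, there are $\alpha\in(0,1)$ and
$\beta\ge0$ such that, on $\core$,
\begin{equation}\label{eq:relbound}
U_-\le\alpha(T+H_f)+\beta .
\end{equation}
We take the Friedrichs extension of $H$ and set
\[
b=\beta+1,\qquad K=H+b\ge1,\qquad Q=D(K^{1/2}),\qquad
\|\psi\|_Q=\|K^{1/2}\psi\| .
\]
By \eqref{eq:relbound}, $\|\cdot\|_Q$ is equivalent to the form norm of
$T+U_++H_f$. It is dominated by the form norm of $-\Delta+U_++H_f$. All the
customary initial domains are form cores for the latter operator, and so
they lead to the same $H$. Matrix elements of unbounded operators and of
their commutators are understood as forms.

We call a bounded operator {\em regular} if it commutes with functions of
the electron positions, maps $\core$ into itself, is bounded on
$D(H_f^{1/2})$, and has bounded commutators with the $\Pi_j$. A regular
operator is bounded on $Q$. An example is a smooth real function
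$w=w(x_j)$ which is bounded together with its gradient. For such $w$ we
have the standard identity (cf.\ \cite{Ag})
\begin{equation}\label{eq:agmon}
\begin{split}
\sprod{\Pi_jw^2\psi}{\Pi_j\psi}
&=\sprod{\Pi_jw\psi-i(\nabla w)\psi}{\Pi_jw\psi+i(\nabla w)\psi}\\
&=\|\Pi_jw\psi\|^2-\|(\nabla w)\psi\|^2
+2i\Rea\sprod{(\nabla w)\psi}{\Pi_jw\psi},
\end{split}
\end{equation}
first on $\core$ and then, by continuity, on the form domain of $\Pi_j^2$.

The next lemma is proved in Appendix \ref{sec:app}, for both models.

\begin{lemma}\label{lem:higher}
For every $n\ge1$ the operator $H_f^{n/2}K^{-n/2}$ is bounded, and
\[
\|a^\sharp(h_1)\cdots a^\sharp(h_n)K^{-n/2}\|
\le C_n\|h_1\|_\omega\cdots\|h_n\|_\omega .
\]
\end{lemma}

\subsection{A Propagation Estimate}\label{sec:prop-nr}

A vector $\ph\in\HH$ is called {\em localized} if it has compact support in
the electron coordinates. Throughout, $y=\Ima z$.

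\begin{lemma}\label{lem:CT}
Let $E<E_*$. There exist $c\in(0,1)$ and $\eta>0$ such that, for every
localized $\ph$ and every $j$,
\[
\|\chi(|x_j|\ge r)(H-z)^{-1}\ph\|\le C_\ph\,|y|^{-1}e^{-|y|r/c}
\]
whenever $r\ge0$, $\Rea z\le E$ and $0<|y|\le\eta$.
\end{lemma}

\begin{proof}
Let $\psi=(H-z)^{-1}\ph$, so that $\|\psi\|\le\|\ph\|/|y|$, and let
$\eps=|y|/c$. Take $R$ so large that $\ph$ vanishes for $|x_j|\ge R$. Only
$r\ge2R$ needs to be considered. Fix a smooth $\theta:\R\to[0,1]$ which
equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$, and let
\[
f(x_j)=\int_0^{|x_j|}\theta(s/R)\,\theta(3-s/r)\,ds .
\]
This function is smooth and bounded, with $|\nabla f|\le1$ and
$|\Delta f|\le C/R$. It vanishes for $|x_j|\le R$, and $f\ge r-2R$ for
$|x_j|\ge r$. It therefore suffices to prove
\begin{equation}\label{eq:CTgoal}
\|e^{\eps f}\psi\|\le C\|\ph\|/|y|
\end{equation}
with $C$ independent of $r$ and $z$. So far the model has played no role.

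Choose $\Sigma'<\Sigma$ and $c\in(0,1)$ with $E-\Sigma'+\frac12<c$. Let
\[
w=\sinh(\eps f),\qquad \xi=w\psi,\qquad \zeta=(\nabla w)\psi .
\]
Then $\|\zeta\|^2\le\eps^2(\|\xi\|^2+\|\psi\|^2)$. By the hypothesis on
$I_N$ we have $H\ge\frac12\Pi_j^2+v(x_j)+\inf\sigma(H^{\rm nr}_{N-1})$.
Since $\xi$ is supported in $|x_j|\ge R$, for large $R$ this gives
\begin{equation}\label{eq:outside}
\sprod{\xi}{H\xi}\ge\tfrac12\|\Pi_j\xi\|^2+\Sigma'\|\xi\|^2 .
\end{equation}
From $w\ph=0$ and \eqref{eq:agmon} we obtain
\[
0=\sprod{w^2\psi}{(H-z)\psi}
=\sprod{\xi}{(H-z)\xi}-\tfrac12\|\zeta\|^2+i\Rea\sprod{\zeta}{\Pi_j\xi}.
\]
The real part, combined with \eqref{eq:outside}, and the imaginary part
yield
\[
\tfrac12\|\Pi_j\xi\|^2\le(E-\Sigma')\|\xi\|^2+\tfrac12\|\zeta\|^2,
\qquad |y|\,\|\xi\|^2\le\|\zeta\|\,\|\Pi_j\xi\| .
\]
Hence
\[
c\|\xi\|^2\le\tfrac12\|\Pi_j\xi\|^2+\tfrac12\eps^{-2}\|\zeta\|^2
\le(E-\Sigma')\|\xi\|^2+\tfrac12(1+\eps^2)\big(\|\xi\|^2+\|\psi\|^2\big).
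\]
By the choice of $c$, this implies $\|\xi\|\le C\|\psi\|$ if $\eta$ is
small. As $e^{\eps f}\le1+2w$, we have proved \eqref{eq:CTgoal}.
\end{proof}

\begin{theorem}\label{thm:prop}
Let $E<E_*$ and $q(z)=(E-z)^2(z+b)^2$. There is $c'\in(0,1)$ such that
every vector
\begin{equation}\label{eq:good}
\psi=q(H)\chi(H<E)\ph,\qquad \ph\ \text{localized},
\end{equation}
satisfies, for all $j$ and all $t\ge1$,
\[
\|\chi(|x_j|\ge c't)\,e^{-iHt}\psi\|\le C_\ph\,t^{-2}.
\]
\end{theorem}

{\em Remark.} The vectors \eqref{eq:good} are dense in $\Ran\chi(H<E)$,
because localized vectors are dense in $\HH$ and $q>0$ on $(-b,E)$.

\begin{proof}
We may assume $E>-b$. Take $c,\eta$ from Lemma \ref{lem:CT}, let
$c<c'<1$, and let $\Gamma$ be the boundary of the rectangle
$[-b,E]+i[-\eta,\eta]$. On $\Gamma$ we have $|q(z)|\le Cy^2$. Hence the
integral in
\[
e^{-iHt}\psi=\frac1{2\pi i}\oint_\Gamma q(z)e^{-izt}(z-H)^{-1}\ph\,dz
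\]
converges absolutely, and the equality follows from Cauchy's formula and
the spectral theorem. By Lemma \ref{lem:CT},
\[
\|\chi(|x_j|\ge c't)e^{-iHt}\psi\|
\le C\oint_\Gamma|y|\,e^{-(c'/c-1)|y|t}\,|dz|\le C_\ph\,t^{-2}.\qedhere
\]
\end{proof}

\subsection{Existence of Asymptotic Weyl Operators}\label{sec:cook-nr}

We write $W_t(h)=e^{iHt}W(h_t)e^{-iHt}$, and we define $\phi_t(h)$ and
$a^\sharp_t(h)$ in the same way. Let $\hh$ be the space of functions
$h(k,\lambda)=e_\lambda(k)\cdot F(k)$ with
$F\in C_0^\infty(\R^3\setminus\{0\};\C^3)$. It is dense in $L^2_\omega$.
For $h\in\hh$ and $W=W(h_t)$,
\begin{equation}\label{eq:conj}
W^*\Pi_jW=\Pi_j+u_t(x_j),\qquad
W^*H_fW=H_f+\phi(i\omega h_t)+\tfrac12(h,\omega h),
\end{equation}
where, with $\hat k=k/|k|$,
\begin{equation}\label{eq:u}
u_t(x)=\Ima(h_t,G_x)=\Ima\int e^{i|k|(t-\hat k\cdot x)}\,
\frac{\kappa(k)}{\sqrt{|k|}}\,(1-\hat k\otimes\hat k)\overline{F(k)}\,dk .
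\end{equation}
The vector field $u_t$ is smooth, divergence free and bounded uniformly in
$t$. Thus $W$ and $W^*$ are regular, and
\begin{equation}\label{eq:Qbound}
\sup_t\|W_t(h)\psi\|_Q\le C_h\|\psi\|_Q,\qquad h\in\hh .
\end{equation}

\begin{proposition}\label{prop:cook}
If $h\in\hh$, $E<E_*$, and $\psi$ is of the form \eqref{eq:good}, then
$\lim_{t\to\infty}W_t(h)\psi$ exists.
\end{proposition}

\begin{proof}
Let $\psi_t=e^{-iHt}\psi$. Choose a smooth function
$\vartheta:\R^3\to[0,1]$ with compact support in the open unit ball and
$\vartheta(x)=1$ for $|x|\le c'$. For $t\ge1$ put
\[
w_t(x)=t^{-2\vartheta(x/t)} .
\]
Two integrations by parts with respect to $|k|$ in \eqref{eq:u} show that
$|u_t(x)|\le Ct^{-2}$ for $x/t\in\supp\vartheta$. This is Huygens'
principle. Together with Theorem \ref{thm:prop} it gives
\begin{equation}\label{eq:wt}
|u_t|\le Cw_t,\qquad \|w_t(x_j)\psi_t\|\le Ct^{-2}.
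\end{equation}

Let $W=W(h_t)$. By \eqref{eq:conj} and $\operatorname{div}u_t=0$, for
$\zeta,\xi$ in the form domain of $\Pi_j^2$,
\begin{equation}\label{eq:comm2}
\begin{split}
|\sprod{\zeta}{[\Pi_j^2,W]\xi}|
&=|\sprod{(2\Pi_j+u_t(x_j))W^*\zeta}{u_t(x_j)\xi}|\\
&\le C\big(\|\Pi_j\zeta\|+\|\zeta\|\big)\|w_t(x_j)\xi\| .
\end{split}
\end{equation}
Summation over $j$ gives
\begin{equation}\label{eq:commT}
|\sprod{\zeta}{[T,W(h_t)]\xi}|\le C\|\zeta\|_Q\sum_j\|w_t(x_j)\xi\|,
\qquad \zeta,\xi\in Q .
\end{equation}

Now let $\zeta\in D(H)$. We have $W(h_t)=e^{-iH_ft}W(h)e^{iH_ft}$, and
$H_fK^{-1}$ is bounded by Lemma \ref{lem:higher}. So
$\sprod{\zeta}{W_t(h)\psi}$ is continuously differentiable. Since $W(h_t)$
and its adjoint preserve $Q$ and commute with $U$,
\[
\frac d{dt}\sprod{\zeta}{W_t(h)\psi}
=i\sprod{\zeta_t}{[H-H_f,W(h_t)]\psi_t}
=i\sprod{\zeta_t}{[T,W(h_t)]\psi_t},
\]
where $\zeta_t=e^{-iHt}\zeta$. By \eqref{eq:commT} and \eqref{eq:wt}, this
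is bounded by $Ct^{-2}\|\zeta\|_Q$. Hence, for $t'\ge t$ and $t$ large,
\[
|\sprod{\zeta}{(W_{t'}(h)-W_t(h))\psi}|\le Ct^{-1}\|\zeta\|_Q ,
\]
and this extends to all $\zeta\in Q$. Choosing
$\zeta=(W_{t'}(h)-W_t(h))\psi$ and using \eqref{eq:Qbound}, we obtain
$\|(W_{t'}(h)-W_t(h))\psi\|^2\le Ct^{-1}$.
\end{proof}

\section{Pseudo-Relativistic QED}\label{sec:rel}

The arguments of Sections \ref{sec:prop-nr} and \ref{sec:cook-nr} depend on
the form of the kinetic energy only through \eqref{eq:CTgoal} and
\eqref{eq:commT}. We now prove these two estimates for the second model.

\subsection{The Model and the Square Root}\label{sec:sqrt}

Let $N=1$, $\Pi=p+A(x)$ and $\Omega=\sqrt{\Pi^2+1}$, where $\Pi^2$ is the
Friedrichs extension from $\core$. Now $H=T+U+H_f$ with $T=\Omega$ and
$U=V$. As in \cite{FGS}, $V$ is real, locally square integrable, and
operator bounded relative to $\sqrt{p^2+1}$ with bound less than one.

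We use two forms of the Heinz inequality \cite{He}. Let $B$ be self-adjoint
with $\inf\sigma(B)>0$. If $Y$ is symmetric on $D(B)$ and
$\|Y\xi\|\le\|B\xi\|$ there, then $\pm Y\le B$. If an operator is bounded
on $\HH$ and on $D(B)$, then it is bounded on $D(B^{1/2})$, by the
geometric mean of the two norms.

The diamagnetic inequality \cite{AHS,Hi} states that
\[
\|(e^{-s\Pi^2}\psi)(x)\|_\F\le\big(e^{s\Delta}\|\psi(\cdot)\|_\F\big)(x)
\]
for $s>0$ and almost every $x$. For $\lambda>0$, the resolvent
$(\Omega+\lambda)^{-1}$ is a positive superposition of the operators
$e^{-s\Pi^2}$. Hence
$\|V(\Omega+\lambda)^{-1}\|\le\|V(\sqrt{p^2+1}+\lambda)^{-1}\|<1$ for large
$\lambda$, and \eqref{eq:relbound} follows from the Heinz inequality. We
define $H$, $b$, $K$ and $Q$ as in Section \ref{sec:notation}. A regular
operator is bounded on $D(\Omega)$, hence on $D(\Omega^{1/2})$ and on $Q$.
In particular, \eqref{eq:Qbound} remains true.

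Let $0<\delta\le\frac12$. By a {\em $\delta$-weight} we mean a positive
regular operator $w$ with a regular inverse, such that
$\|w^{\pm1}\Pi w^{\mp1}-\Pi\|\le\delta/2$ as operators from $\HH$ to
$\HH^3$. For a function $w(x)$ the last condition reads
$|\nabla\log w|\le\delta/2$. If $w$ is a $\delta$-weight,
$\psi\in D(\Omega)$ and $\xi=w\psi$, then
\begin{equation}\label{eq:square}
\Rea\sprod{\Omega w^2\psi}{\Omega\psi}
=\Rea\sprod{w^{-1}\Pi w\,\xi}{w\Pi w^{-1}\xi}+\|\xi\|^2
\ge(1-\delta)\|\Omega\xi\|^2 .
\end{equation}
The next lemma transfers this inequality from $\Omega^2$ to $\Omega$.

\begin{lemma}\label{lem:sqrt}
Let $w$ be a $\delta$-weight and $\psi\in D(\Omega^{1/2})$. Put
$\Psi_s=e^{-s\Omega}\psi$, $\Phi_s=w\Psi_s$ and $\Phi_s'=d\Phi_s/ds$. Then
\begin{align}
\sprod{w^2\psi}{\Omega\psi}
&=\int_0^\infty\Big(\|\Phi_s'\|^2
+\sprod{\Omega w^2\Psi_s}{\Omega\Psi_s}\Big)ds,\label{eq:ext}\\
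\Rea\sprod{w^2\psi}{\Omega\psi}
&\ge(1-\delta)\sprod{w\psi}{\Omega w\psi},\label{eq:root}\\
\|w\psi\|^2&\ge2(1-\delta)\int_0^\infty\sprod{\Phi_s}{\Omega\Phi_s}\,ds .
\label{eq:mass}
\end{align}
\end{lemma}

\begin{proof}
In the norm of $D(\Omega^{1/2})$, the vector $\Psi_s$ tends to $\psi$ as
$s\to0$ and to $0$ as $s\to\infty$. Moreover,
$\int_0^\infty\|\Omega\Psi_s\|^2ds=\frac12\|\Omega^{1/2}\psi\|^2$. The
integrand in \eqref{eq:ext} equals
$-\frac d{ds}\sprod{w^2\Psi_s}{\Omega\Psi_s}$, which proves \eqref{eq:ext}.
By \eqref{eq:square}, its real part is at least $1-\delta$ times
\[
\|\Phi_s'\|^2+\|\Omega\Phi_s\|^2\ge-2\Rea\sprod{\Phi_s'}{\Omega\Phi_s}
=-\frac d{ds}\sprod{\Phi_s}{\Omega\Phi_s}.
\]
This gives \eqref{eq:root}. Finally,
$-\frac d{ds}\|\Phi_s\|^2=2\Rea\sprod{w^2\Psi_s}{\Omega\Psi_s}$. Applying
\eqref{eq:root} to $\Psi_s$ and integrating, we obtain \eqref{eq:mass}.
\end{proof}

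\subsection{A Propagation Estimate}

\begin{theorem}\label{thm:prop-rel}
For $H=H^{\rm rel}$, Lemma \ref{lem:CT} and Theorem \ref{thm:prop} hold for
every $E\in\R$.
\end{theorem}

\begin{proof}
We keep the notation of the first paragraph of the proof of Lemma
\ref{lem:CT}, and we have to prove \eqref{eq:CTgoal}. Let
$\rho_0=2(|E|+b)/(1-\alpha)$ and choose $c\in(0,1)$ with
$c^2>1-(2\rho_0)^{-2}$. Then choose $\delta\le\frac12$ so small that
$\alpha/(1-\delta)\le(1+\alpha)/2$ and
\begin{equation}\label{eq:delta}
(1+\delta)\Big\{(1-\delta)^{-2}-(1-\delta)(2\rho_0)^{-2}\Big\}
<(1-\delta)^2c^2 .
\end{equation}
Let $\eta=c\delta/2$, so that $w=e^{\eps f}$ is a $\delta$-weight, and take
$R$ so large that $|\Delta f|\le2\delta$. We claim that $\xi=w\psi$
satisfies $\delta|y|\,\|\xi\|\le\|\ph\|$.

Suppose not. After normalization, $\|\xi\|=1$ and $\|\ph\|<\delta|y|$.
Write $\sprod{w^2\psi}{\Omega\psi}=\rho+i\tau$ with $\rho,\tau$ real. Since
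$w\ph=\ph$, the equation $(H-z)\psi=\ph$ gives
\[
\rho+i\tau+\sprod{\xi}{(V+H_f)\xi}-z=\sprod{\xi}{\ph}.
\]
By \eqref{eq:relbound} and \eqref{eq:root}, the real part of this equation
implies $0<\rho\le E+b+\alpha\rho/(1-\delta)$. Taking also the imaginary
part, we conclude that
\begin{equation}\label{eq:lower}
\rho\le\rho_0,\qquad |\tau|\ge(1-\delta)|y|=(1-\delta)c\,\eps .
\end{equation}

We now bound $|\tau|$ from above. By \eqref{eq:ext} and \eqref{eq:agmon},
\[
\tau=2\eps\int_0^\infty\sprod{\Phi_s}{Y\Phi_s}\,ds,\qquad
Y=\nabla f\cdot\Pi-\tfrac i2\Delta f .
\]
The operator $Y$ is symmetric on $D(\Omega)$, and
\[
\|Y\zeta\|^2\le(\|\Pi\zeta\|+\delta\|\zeta\|)^2
\le(1+\delta)\big(\|\Pi\zeta\|^2+\delta\|\zeta\|^2\big).
\]
So $\pm Y\le\sqrt{1+\delta}\,\sqrt{\Omega^2-(1-\delta)}$ by the Heinz
inequality. Put $\mu_l=\int_0^\infty\sprod{\Phi_s}{\Omega^l\Phi_s}ds$ for
$l=0,1$. The function $\sqrt{\lambda^2-(1-\delta)}$ is concave on
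$[1,\infty)$. Jensen's inequality for the probability measure
$\mu_0^{-1}\int_0^\infty\sprod{\Phi_s}{\chi(\Omega\in d\lambda)\Phi_s}ds$
therefore gives
\begin{equation}\label{eq:upper}
\tau^2\le\eps^2(1+\delta)\big\{(2\mu_1)^2-(1-\delta)(2\mu_0)^2\big\}.
\end{equation}
By \eqref{eq:mass}, $2\mu_1\le(1-\delta)^{-1}$. By \eqref{eq:ext} and
\eqref{eq:square}, $\int_0^\infty\|\Phi_s'\|^2ds\le\rho\le\rho_0$. Hence
\[
1=\|\Phi_0\|^2=-2\Rea\int_0^\infty\sprod{\Phi_s}{\Phi_s'}\,ds
\le2\sqrt{\mu_0\rho_0},
\]
that is, $2\mu_0\ge(2\rho_0)^{-1}$. Now \eqref{eq:upper} and
\eqref{eq:delta} show that $|\tau|<(1-\delta)c\,\eps$, contradicting
\eqref{eq:lower}.

This proves \eqref{eq:CTgoal} and thus Lemma \ref{lem:CT}. The proof of
Theorem \ref{thm:prop} applies without change.
\end{proof}

\subsection{Existence of Asymptotic Weyl Operators}

\begin{proposition}\label{prop:cook-rel}
For $H=H^{\rm rel}$, Proposition \ref{prop:cook} holds for every $E\in\R$.
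\end{proposition}

\begin{proof}
By Theorem \ref{thm:prop-rel}, it suffices to verify \eqref{eq:commT} for
large $t$. Since $|\nabla\log w_t|\le Ct^{-1}\log t$, we may assume that
$w_t$ is a $\frac12$-weight. Let $W=W(h_t)$ and $\zeta,\xi\in Q$. The
function $s\mapsto\sprod{e^{-s\Omega}\zeta}{[\Omega,W]e^{-s\Omega}\xi}$ is
continuous at $0$ and vanishes at infinity. Integrating its derivative, we
find
\[
\sprod{\zeta}{[\Omega,W]\xi}
=\int_0^\infty\sprod{e^{-s\Omega}\zeta}{[\Pi^2,W]e^{-s\Omega}\xi}\,ds .
\]
By \eqref{eq:comm2}, the Schwarz inequality, \eqref{eq:mass} and
$\Omega\ge1$, the absolute value of this is at most
\[
C\int_0^\infty\|\Omega e^{-s\Omega}\zeta\|\,\|w_te^{-s\Omega}\xi\|\,ds
\le C\|\Omega^{1/2}\zeta\|\,\|w_t\xi\| .\qedhere
\]
\end{proof}

\section{Weyl Operators and Field Operators}\label{sec:fields}

In this section $H$ is either of the two Hamiltonians, and $E_*$ is given
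by \eqref{eq:threshold}. Let $\M$ be the set of all $\psi\in\HH$ for which
\[
W_+(h)\psi=\lim_{t\to\infty}W_t(h)\psi
\]
exists for every $h\in L^2_\omega$.

\begin{theorem}\label{thm:weyl}
\begin{itemize}
\item[i)] $\M$ is a closed subspace containing $\Ran\chi(H<E_*)$. In
particular, $\M=\HH$ if $H=H^{\rm rel}$ or $\Sigma=\infty$.
\item[ii)] $\M$ reduces $H$, and
$e^{iHs}W_+(h)e^{-iHs}=W_+(e^{i\omega s}h)$ on $\M$.
\item[iii)] The $W_+(h)$ are unitary operators on $\M$. They depend
strongly continuously on $h\in L^2_\omega$ and satisfy the Weyl relations
\eqref{eq:weyl}.
\end{itemize}
\end{theorem}

\begin{proof}
i) $\M$ is closed because the $W_t(h)$ are unitary. From \eqref{eq:weyl},
$|e^{is}-1|\le|s|$ and Lemma \ref{lem:higher} we get
\[
\|(W_t(g)-W_t(h))\psi\|\le C(1+\|h\|)\,\|g-h\|_\omega\|\psi\|_Q .
\]
As $Q$ is dense, $h\mapsto W_t(h)\psi$ is continuous, uniformly in $t$, for
every $\psi\in\HH$. So it is enough to test membership in $\M$ with
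$h\in\hh$. Propositions \ref{prop:cook} and \ref{prop:cook-rel} and the
remark after Theorem \ref{thm:prop} now give i).

ii) This follows from $W_t(h)e^{-iHs}=e^{-iHs}W_{t+s}(e^{i\omega s}h)$.

iii) Strong continuity was shown in the proof of i). For $\psi\in\M$,
\[
W_t(g)W_+(h)\psi=W_t(g)W_t(h)\psi+o(1)
=e^{-\frac i2\Ima(g,h)}W_t(g+h)\psi+o(1)
\]
as $t\to\infty$. Hence $W_+(h)\psi\in\M$, and the Weyl relations hold. In
particular, the isometry $W_+(h)$ has the inverse $W_+(-h)$.
\end{proof}

From now on we work in the Hilbert space $\M$. Let
$\D=\bigcup_E\chi(H\le E)\M$. For every $n$, this space is dense in
$\M\cap D(K^{n/2})$ with respect to the graph norm.

\begin{theorem}\label{thm:fields}
Let $g,h\in L^2_\omega$.
\begin{itemize}
\item[i)] For $\psi\in\M\cap Q$ the limit
$a_+^\sharp(h)\psi=\lim_{t\to\infty}a_t^\sharp(h)\psi$ exists and belongs
to $\M$, and $\|a_+^\sharp(h)\psi\|\le C\|h\|_\omega\|\psi\|_Q$.
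\item[ii)] As forms on $\M\cap Q$,
\[
[a_+(g),a_+^*(h)]=(g,h),\qquad [a_+(g),a_+(h)]=[a_+^*(g),a_+^*(h)]=0 .
\]
\item[iii)] If $\omega h\in L^2$, then, as forms on $\M\cap D(H)$,
\[
[H,a_+^*(h)]=a_+^*(\omega h),\qquad [H,a_+(h)]=-a_+(\omega h).
\]
\item[iv)] If $h$ vanishes outside $\{m\le|k|\le M\}$, where $M\le\infty$,
then
\begin{align*}
a_+^*(h)\,\chi(H\le E)\M&\subset\chi(H\le E+M)\M,\\
a_+(h)\,\chi(H\le E)\M&\subset\chi(H\le E-m)\M .
\end{align*}
\item[v)] $\phi_+(h)=\frac1{\sqrt2}(a_+(h)+a_+^*(h))$ is essentially
self-adjoint on $\D$. The domain of its closure $B$ contains $\M\cap Q$,
and $W_+(sh)=e^{isB}$ for $s\in\R$.
\end{itemize}
\end{theorem}

\begin{proof}
i) For $\psi\in\D$, the spectral theorem and Lemma \ref{lem:higher} give
\[
\Big\|\frac{W_t(sh)-1}{is}\,\psi-\phi_t(h)\psi\Big\|
\le\frac{|s|}2\,\|\phi_t(h)^2\psi\|\le C|s| ,
\]
uniformly in $t$. So the limits $s\to0$ and $t\to\infty$ may be
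interchanged. Thus $\phi_t(h)\psi$ converges to a vector in $\M$, namely
\begin{equation}\label{eq:generator}
\phi_+(h)\psi=-i\,\frac d{ds}W_+(sh)\psi\Big|_{s=0}.
\end{equation}
Now $a^\sharp(h)=(\phi(h)\pm i\phi(ih))/\sqrt2$, and the bound
$\|a_t^\sharp(h)\psi\|\le C\|h\|_\omega\|\psi\|_Q$ extends the convergence
to $\M\cap Q$.

ii) These identities between forms hold for the operators $a^\sharp_t$, and
they pass to the limit by i).

iii) By Theorem \ref{thm:weyl} ii) and \eqref{eq:generator}, for
$\zeta,\psi\in\D$ and $s\in\R$,
\begin{equation}\label{eq:cov}
\sprod{\zeta}{a_+^*(h)\psi}
=\sprod{e^{iH\bar s}\zeta}{a_+^*(e^{i\omega s}h)e^{iHs}\psi}.
\end{equation}
If $\omega h\in L^2$, then $\omega h\in L^2_\omega$, and
$s\mapsto e^{i\omega s}h$ is differentiable in $L^2_\omega$. As in
\cite{GZ}, we differentiate at $s=0$ and obtain
\[
\sprod{H\zeta}{a_+^*(h)\psi}-\sprod{a_+(h)\zeta}{H\psi}
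=\sprod{\zeta}{a_+^*(\omega h)\psi}.
\]
This extends to $\M\cap D(H)$ by continuity. The second identity is its
complex conjugate.

iv) Here we use analytic continuation, as in \cite{FGS}. The first
inclusion is trivial if $M=\infty$, and the second is preserved under
limits of $h$ in $L^2_\omega$. So let $M<\infty$. Suppose that
$\psi,\zeta\in\M$ have spectral supports in compact intervals $J$ and $J'$,
respectively. The right side of \eqref{eq:cov} is then an entire function
of $s$, so that \eqref{eq:cov} holds for $s=-i\lambda$, $\lambda\in\R$.
Thus
\[
|\sprod{\zeta}{a_+^*(h)\psi}|\le
C\|e^{-\lambda H}\zeta\|\,\|e^{\lambda\omega}h\|_\omega\,
\|e^{\lambda H}\psi\|_Q .
\]
Letting $\lambda\to\pm\infty$, we see that
$\sprod{\zeta}{a_+^*(h)\psi}=\sprod{a_+(h)\zeta}{\psi}$ vanishes if
$\min J'>\max J+M$ or if $\max J'<\min J+m$. These two cases give the two
inclusions.

v) $B$ is symmetric, and $D(B)\supset\M\cap Q$ by i). Let $\psi\in\D$ and
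$g\in\hh$. By \eqref{eq:Qbound} and weak compactness, $W_+(g)\psi$ lies in
$\M\cap Q$. Taking the limit of \eqref{eq:shift} in matrix elements between
vectors of $\D$, we find
\[
BW_+(g)\psi=W_+(g)\big(B+\Ima(g,h)\big)\psi .
\]
Let $g\to sh$ in $L^2_\omega$. Since $B$ is closed, $W_+(sh)\psi\in D(B)$
and, by \eqref{eq:generator},
\[
BW_+(sh)\psi=W_+(sh)B\psi=-i\frac d{ds}W_+(sh)\psi .
\]
We conclude by the usual argument \cite[Section VIII.4]{RS}. If
$B^*\zeta=\pm i\zeta$, then the bounded function
$F(s)=\sprod{\zeta}{W_+(sh)\psi}$ solves $F'=\pm F$. So $F(0)=0$ for all
$\psi\in\D$, and $\zeta=0$. Hence $B$ is self-adjoint. By
\eqref{eq:generator}, the self-adjoint generator of the group $W_+(sh)$
extends $B$, and therefore it equals $B$.
\end{proof}

The operators $a_+(h)$ and $a_+^*(h)$ on $\D$ are formally adjoint to each
other, hence closable. We denote their closures by the same symbols. On
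$\M\cap Q$ these are given by the limits in Theorem \ref{thm:fields} i).

\begin{theorem}\label{thm:products}
Let $h_1,\dots,h_n\in L^2_\omega$ and $\psi\in\M\cap D(K^{n/2})$. Then
$\psi$ lies in the domain of $a_+^\sharp(h_1)\cdots a_+^\sharp(h_n)$,
equation \eqref{eq:intro} holds, and
\[
\|a_+^\sharp(h_1)\cdots a_+^\sharp(h_n)\psi\|
\le C_n\|h_1\|_\omega\cdots\|h_n\|_\omega\,\|K^{n/2}\psi\| .
\]
\end{theorem}

{\em Remark.} The theorem applies, in particular, to all
$\psi\in\Ran\chi(H\le E)$ with $E<E_*$, and $C_n$ does not depend on $E$.
As in \cite{GZ}, there is no restriction on the photon energies. Under the
restriction of \cite[Theorem 6]{FGS}, every factor acts on a vector of
energy below $E_*$, by Theorem \ref{thm:fields} iv), so the product is the
one considered there.

\begin{proof}
The bound follows from \eqref{eq:intro} and Lemma \ref{lem:higher}. For the
other assertions we use induction on $n$, starting from Theorem
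\ref{thm:fields} i). Put
\[
X_t=a_t^\sharp(h_1),\qquad
\xi(t)=a_t^\sharp(h_2)\cdots a_t^\sharp(h_n)\psi,\qquad
\xi=a_+^\sharp(h_2)\cdots a_+^\sharp(h_n)\psi .
\]
By the induction hypothesis, $\xi(t)\to\xi$.

Assume first that $\psi\in\D$ and that $h_2,\dots,h_n$ have bounded
support. Then $\xi\in\D$ by Theorem \ref{thm:fields} iv), and
\[
\|X_t(\xi(t)-\xi)\|^2\le\|\xi(t)-\xi\|\,\|X_t^*X_t(\xi(t)-\xi)\|\to0 ,
\]
because the last factor is bounded in $t$ by Lemma \ref{lem:higher}. Since
$X_t\xi\to a_+^\sharp(h_1)\xi$, this proves \eqref{eq:intro}.

In general, replace $\psi$ by $\chi(H\le L)\psi$ and $h_i$ by
$\chi(\omega\le L)h_i$ for $i\ge2$. Call the resulting vectors $\xi_L(t)$
and $\xi_L$. By Lemma \ref{lem:higher}, $\xi_L(t)\to\xi(t)$ and
$X_t\xi_L(t)\to X_t\xi(t)$ as $L\to\infty$, uniformly in $t$. Hence
$\xi_L\to\xi$, and the limits
\[
\lim_{t\to\infty}X_t\xi(t)=\lim_{L\to\infty}a_+^\sharp(h_1)\xi_L
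\]
exist and agree. As $a_+^\sharp(h_1)$ is closed, the theorem follows.
\end{proof}

\appendix

\section{Higher Order Estimates}\label{sec:app}

We prove Lemma \ref{lem:higher}, using only Sections \ref{sec:notation} and
\ref{sec:sqrt}. The idea of commuting once with a truncated power of $H_f$
is Matte's, and \eqref{eq:matte} is a version of \cite[Lemma 3.2]{Ma}.
Inequality \eqref{eq:root} replaces the estimates on resolvents of the
Dirac operator by which the square root is handled there.

\begin{proof}[Proof of Lemma \ref{lem:higher}]
Let $n\ge2$ and $\nu=(n-1)/2$. Let $L\ge d\ge1$, where $|k|\le d$ on
$\supp\kappa$, and put
\[
\Lambda=H_f+d,\qquad F(\lambda)=\min(\lambda+d,L)^\nu,\qquad w=F(H_f).
\]
For $\lambda\ge0$ we have
$1\le F(\lambda+|k|)/F(\lambda)\le(1+|k|/(\lambda+d))^\nu$. For $|k|\le d$
it follows that
\[
\Big|\Big(\frac{F(\lambda)}{F(\lambda+|k|)}\Big)^{\pm1}-1\Big|
\le\frac{C_\nu|k|}{\lambda+|k|+d}.
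\]
The pull-through formula $a(k)F(H_f)=F(H_f+|k|)a(k)$ and the Schwarz
inequality now give
\begin{equation}\label{eq:matte}
\begin{split}
\|(w^{\pm1}a(G_x)w^{\mp1}-a(G_x))\psi\|
&\le C\int|\kappa(k)|\,|k|^{1/2}\|a(k)\Lambda^{-1}\psi\|\,dk\\
&\le C\|H_f^{1/2}\Lambda^{-1}\psi\|\le Cd^{-1/2}\|\psi\| ,
\end{split}
\end{equation}
with constants independent of $d$ and $L$. Taking adjoints, we get the same
bound for $a^*(G_x)$. Thus, given $\delta$, we can fix $d$ so that $w$ is a
$\delta$-weight, with respect to each $\Pi_j$, for all $L$.

The operator $w$ commutes with $U$ and $H_f$. To the kinetic energy we
apply \eqref{eq:square}, for each $\Pi_j$, in the non-relativistic case,
and \eqref{eq:root} in the pseudo-relativistic case. For $\psi\in D(H)$ and
small $\delta$ we obtain
\[
\Rea\sprod{w^2\psi}{K\psi}\ge\sprod{w\psi}{(K-\delta(T+N))w\psi}
\ge\tfrac12\|w\psi\|_Q^2\ge\gamma\|\Lambda^{1/2}w\psi\|^2 ,
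\]
with $\gamma>0$ independent of $L$. The left side is at most
$\|\Lambda^{1/2}w\psi\|\,\|\Lambda^{-1/2}wK\psi\|$. We cancel one factor
and let $L\to\infty$. By monotone convergence,
\[
\gamma\|\Lambda^{n/2}\psi\|\le\|\Lambda^{(n-2)/2}K\psi\| .
\]
Since $(H_f+1)^{n/2}K^{-n/2}$ is bounded for $n=0$ and $n=1$, it is bounded
for all $n$, by induction.

It remains to bound $X=a^\sharp(h_1)\cdots a^\sharp(h_n)$ relative to
$(H_f+1)^{n/2}$. Let $\psi\in D(H_f^{n/2})$ have a bounded number of
photons. By the Schwarz inequality,
\begin{align*}
\|a(g_1)\cdots a(g_l)\psi\|^2
&\le\prod_{i=1}^l\|g_i\|_\omega^2\int|k_1|\cdots|k_l|\,
\|a(k_1)\cdots a(k_l)\psi\|^2\,dk_1\cdots dk_l\\
&\le\prod_{i=1}^l\|g_i\|_\omega^2\;\|H_f^{l/2}\psi\|^2 .
\end{align*}
Normal ordering turns $X^*X$ into a finite sum of terms, each consisting of
$l\le n$ creation operators, $l$ annihilation operators and $n-l$ factors
$(h_i,h_j)$. In each term every $h_i$ occurs twice. Hence
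\[
\|X\psi\|\le C_n\|h_1\|_\omega\cdots\|h_n\|_\omega\,\|(H_f+1)^{n/2}\psi\| .
\]
The operators $a^\sharp(h_i)$ are closed, so this bound extends to
$D(H_f^{n/2})$ by induction on $n$.
\end{proof}

\end{document}
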